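\documentclass[11pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{maintheorem}{Theorem}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\intercal}
\newcommand{\ve}{\varepsilon}
\newcommand{\pc}{\mathring{p}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bg}{\overline{g}}
\newcommand{\LW}{L_{\mathrm{W}}}
\newcommand{\E}[2]{\mathrm{E}_{#1}\bigl[#2\bigr]}
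\newcommand{\poly}{\mathsf{poly}}
\newcommand{\cmin}{c_{\min}}

\title{A Short Proof of the Approximation Theorem for Distributionally Robust\\
2-Stage Optimization over Wasserstein Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributionally robust 2-stage optimization, one commits to some actions, pays for
recourse once a scenario is revealed, and is charged the worst expected total cost over a
set of scenario distributions. Linhares and Swamy (STOC 2019) considered the case where
this set is a Wasserstein ball whose center can only be sampled. They showed that an
approximation algorithm can be assembled from two LP-rounding algorithms and an
approximate oracle for a max-min problem over scenarios.

We give a short, self-contained proof of their theorem. The sampling step follows from one
pointwise inequality and Hoeffding's bound. The sampled problem is solved by one run of
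the ellipsoid method, in place of two nested ones. The proof also uses fewer assumptions
and improves the guarantee. If $\alpha,\rho$ are the rounding factors and
$\beta_1,\beta_2$ are the oracle's factors, then, up to a factor $1+O(\ve)$, the ratio
drops from $4\alpha\beta_1\beta_2\rho$ to $\alpha(\beta_1\beta_2\rho+1)$.
\end{abstract}

\section{Introduction}
A {\em 2-stage problem} asks for a first-stage decision $x$, of cost $c^\T x$, to be made
before a random {\em scenario} $A$ is known. Afterwards, one pays a recourse cost $g(x,A)$
to complete $x$ to a solution for $A$. In facility location, for instance, $x$ opens some
facilities, $A$ is the set of clients that show up, and the recourse opens further
facilities and connects the clients. When the distribution of $A$ cannot be trusted
exactly, it is natural to guard against all distributions in a set $\mathcal{D}$. This is
the {\em distributionally robust} (DR) problem
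\[
\min_{x\in X}\quad c^\T x+\max_{q\in\mathcal{D}}\ \E{A\sim q}{g(x,A)}.
\]
Linhares and Swamy~\cite{LS19} gave a general method for approximating this problem when
$\mathcal{D}$ is a Wasserstein ball around a distribution $\pc$. Their method allows
exponentially many scenarios, and needs nothing from $\pc$ except samples. The purpose of
this paper is to prove their main theorem by a much shorter argument.

\subsection{Our contributions}

\paragraph{The model.}
The ball has radius $r$ and is defined by a distance $\ell$ on the scenario set $\A$. The
set $X$ consists of the integer points of a polytope $\Pc$, and $g(x,A)$ is the cost of
optimal {\em fractional} recourse. The parameter $\lambda$ bounds the factor by which an
action becomes more expensive in the second stage, and $\I$ is the input size. The
assumptions, all taken from~\cite{LS19}, are listed in Section~\ref{prelim}. For $y\geq0$,
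put
\[
g(x,y,A):=\max_{A'\in\A}\bigl(g(x,A')-y\,\ell(A,A')\bigr).
\]

\paragraph{Our result.}
We prove Theorem~1 of~\cite{LS19} in the following sharper form.

\begin{maintheorem}\label{main}
Consider a DR problem as in Section~\ref{prelim}, with polynomial-time algorithms for the
following tasks, where $\alpha,\beta_1,\beta_2,\rho\geq1$ are known.
\begin{enumerate}[label=(\arabic*),nosep]
\item\label{oracle} {\em ($(\beta_1,\beta_2)$-approximation for $g(x,y,A)$.)} Given
$(x,y,A)\in X\times\R_+\times\A$, find $\bA\in\A$ such that
$g(x,\bA)-y\,\ell(A,\bA)\geq g(x,A')/\beta_1-\beta_2\,y\,\ell(A,A')$ for all $A'\in\A$.
\item\label{local} {\em (Local $\rho$-approximation.)} Given $x\in\Pc$, find $\tx\in X$
such that $c^\T\tx\leq\rho\,c^\T x$ and $g(\tx,A)\leq\rho\,g(x,A)$ for all $A\in\A$.
\item\label{recourse} {\em (LP-relative $\alpha$-approximation.)} Given
$(x,A)\in X\times\A$, find integral recourse actions of cost at most $\alpha\,g(x,A)$.
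\end{enumerate}
Then, for any $\ve\in(0,\frac13]$ and $\delta\in(0,1)$, one can compute in time
$\poly\bigl(\I,\frac{\lambda}{\ve},\log\frac1\delta\bigr)$ a solution that, with
probability at least $1-\delta$, is an $\alpha(\beta_1\beta_2\rho+1)(1+3\ve)$-approximation
for the DR problem with integral actions in both stages.
\end{maintheorem}

The ratio obtained in~\cite{LS19} is $4\alpha\beta_1\beta_2\rho(1+O(\ve))$. That proof also
assumes a known bound on $\max_{A,A'}\ell(A,A')$ and a normalization of the scenario costs,
and it divides by $r$. We need neither assumption, and we allow $r=0$. The other results
of~\cite{LS19}, such as the oracles for specific problems and the $L_\infty$ case, are not
our subject. Plugging in the subroutines given there for scenarios of bounded cardinality
lowers the ratios for facility location, vertex cover and edge cover from $196$, $101.25$
and $36$ to $50.49$, $27.32$ and $10.5$, up to $O(\ve)$ terms.

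\paragraph{Technical overview.}
As in~\cite{LS19}, we dualize the radius constraint with a multiplier $y$, replace $\pc$ by
an empirical distribution $\hp$, and solve the resulting {\em sample average approximation}
(SAA) problem. The analysis of the last two steps is different.
\begin{itemize}[leftmargin=*,itemsep=0.5ex]
\item {\bf Sampling (Section~\ref{saa}).} The obstacle is that $g(x,y,A)$ can be huge on
rare scenarios. In~\cite{LS19}, transport plans are split into short and long edges, a
proxy problem is formed, its scenarios are split into low and high ones, and the resulting
terms are tracked across several samples. We instead add the optimal multiplier $y^*$ to
$y$. This lets an optimal solution pay for everything above a fixed threshold, scenario by
scenario. What remains is bounded, so Hoeffding's inequality applies.

\item {\bf Solving the sampled problem (Section~\ref{poly}).} In~\cite{LS19}, each cut of
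an ellipsoid method over $x$ is computed from a near-optimal transport plan. That plan
comes from a second ellipsoid method with approximate separation, a binary search, and
Farkas' lemma. We run the ellipsoid method once, over $(x,y)$, and never compute a
transport plan. Calling the oracle with the scaled multiplier $\rho y$ gives the cut
directly.
\end{itemize}
Finally, integrality of $x$ absorbs the additive error of the ellipsoid method
(Section~\ref{finish}), so no lower bound on the optimum has to be computed.

\subsection{Related work}
The closest work is~\cite{LS19}; see also Linhares' thesis~\cite{Lin19}. We know of no
other proof of the theorem. We take from~\cite{LS19} the model, the two-step plan, the
notion of approximation in~\ref{oracle}, the discretization of $y$, and the idea of cutting
at a fractional point using scenarios found for its rounding. Rounding inside a separation
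routine goes back at least to Carr et al.~\cite{CFLP00}, and was used for 2-stage robust
covering by Feige et al.~\cite{FJMM07}. The dual formulation in Lemma~\ref{dual} is
standard~\cite{EK18,GK16,LS19}.

For ordinary 2-stage problems with black-box distributions, Shmoys and Swamy~\cite{SS06}
gave an ellipsoid-based algorithm, and Charikar, Chekuri and P\'al~\cite{CCP05} analyzed
SAA. Two ideas that we use come from~\cite{CCP05}. One is to treat costs above about
$\lambda$ times the optimum separately. The other is to solve several SAA problems, keep
the best, and invoke Markov's inequality. Our volume argument is the classical one for
convex minimization~\cite{NY83}, also used in~\cite{SS06,LS19}.

Other work on Wasserstein balls includes statistical generalization
bounds~\cite{Gao20,LM24} and oracle-based first-order methods for convex, piecewise-concave
losses~\cite{CFS26}. We do not use these results.

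\section{Definitions, assumptions, and standard tools}\label{prelim}
Let $\A$ be a finite set of scenarios, each with a description of size $\poly(\I)$. Let
$\ell:\A\times\A\to\R_+$ be efficiently computable, with $\ell(A,A)=0$ for all $A$. We need
neither symmetry nor the triangle inequality. The {\em Wasserstein distance} $\LW(p,q)$ is
the minimum of $\sum_{A,A'}\gamma_{A,A'}\ell(A,A')$ over all distributions $\gamma$ on
$\A\times\A$ with first marginal $p$ and second marginal $q$. The polytope
$\Pc\subseteq\R_+^m$ has a polynomial-time separation oracle, and $X=\Pc\cap\Z^m$. For a
distribution $p$ and $x\in\Pc$, define
\[
h(p;x):=c^\T x+\max_{q:\,\LW(p,q)\leq r}\E{A\sim q}{g(x,A)},
\qquad\text{and let}\qquad O^*:=\min_{x\in X}h(\pc;x).
\]
Since $g$ allows fractional recourse, $O^*$ is a lower bound on the optimum of the fully
integral problem. Drawing a sample from $\pc$ counts as one operation. The size $\I$
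includes the encodings of $c$, $r$ and the factors in Theorem~\ref{main}.

The following are conditions (P1)--(P6) of~\cite{LS19}. They hold for all $x\in\Pc$ and
$A,A'\in\A$. The numbers $\lambda,R,V,K,\tau$ are known, and $\ln(R/V)$, $\ln K$, $\ln\tau$
are $\poly(\I)$.
\begin{enumerate}[label=(P\arabic*),itemsep=0.25ex,parsep=0ex]
\item\label{p1} $0\in X$, $c\geq0$, $\log|X|=\poly(\I)$, and $0\leq g(x,A)\leq g(0,A)$.
\item\label{p2} $g(0,A)\leq g(x,A)+\lambda\,c^\T x$, where $\lambda\geq1$.
\item\label{p3} $\Pc$ lies in the Euclidean ball $B(0,R)$ and contains a ball of radius
$V\in(0,1]$.
\item\label{p4} $g(\cdot,A)$ is convex on $\Pc$ and can be evaluated in polynomial time.
\item\label{p5} A subgradient $d^{x,A}$ of $g(\cdot,A)$ at $x$ with $\|d^{x,A}\|\leq K$ can
be found in polynomial time. In particular, $g(\cdot,A)$ is $K$-Lipschitz on $\Pc$.
\item\label{p6} $g(x,A')-g(x,A)\leq\tau\,\ell(A,A')$ whenever $\ell(A,A')>0$, where
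$\tau\geq1$.
\end{enumerate}

Besides LP duality and Markov's inequality, we use two textbook facts.

\begin{fact}[Hoeffding~\cite{Hoe63}]\label{hoeff}
The average of $N$ independent copies of a random variable with values in $[0,T]$, $T>0$,
falls below its mean by more than $s>0$ with probability at most $e^{-2Ns^2/T^2}$.
\end{fact}

\begin{fact}[Central-cut ellipsoid method; see {\cite[Section 3.2]{GLS88}}]\label{ell}
Given $n$, $R'\geq1$ and $v\in(0,1]$, the ellipsoid method runs for
$\poly(n,\log R',\log\frac1v)$ rounds. In round $t$ it proposes a rational point
$u_t\in\R^n$, whose encoding length obeys the same bound, and receives a nonzero rational
vector $d_t$. Whatever vectors it receives, the set
$\{w\in B(0,R'): d_t^\T(w-u_t)\leq0\text{ for all }t\}$ has volume less than $v$. Its
running time is polynomial in $n$, $\log R'$, $\log\frac1v$ and the lengths of the $d_t$.
\end{fact}

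\section{DR problems over a Wasserstein ball}
Write $\kappa:=\beta_1\beta_2\rho$. Note that $g(x,y,A)$ is nonincreasing in $y$, and that
$g(x,y,A)\geq g(x,A)\geq0$. Define
\[
h(p;x,y):=c^\T x+ry+\E{A\sim p}{g(x,y,A)}.
\]

\begin{lemma}\label{dual}
For every $p$ and $x\in\Pc$, we have $h(p;x)=\min_{y\geq0}h(p;x,y)$, and some
$y\in[0,\tau]$ attains the minimum.
\end{lemma}

\begin{proof}
The maximum in the definition of $h(p;x)$ is the value of the feasible and bounded LP
\[
\max\Bigl\{\sum_{A,A'}\gamma_{A,A'}\,g(x,A'):\ \ \sum_{A'}\gamma_{A,A'}=p_A\ \ \forall A,
\quad\sum_{A,A'}\gamma_{A,A'}\,\ell(A,A')\leq r,\quad\gamma\geq0\Bigr\}.
\]
Its dual minimizes $ry+\sum_Ap_A\theta_A$ subject to $y\geq0$ and $\theta_A\geq g(x,y,A)$
for all $A$. This gives the identity. For $y\geq\tau$, \ref{p6} shows that
$g(x,y,A)=\max\{g(x,A'):\ell(A,A')=0\}$, which does not depend on $y$. So nothing is gained
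by taking $y>\tau$.
\end{proof}

For the analysis, fix $x^*\in X$ and $y^*\geq0$ with $h(\pc;x^*,y^*)=h(\pc;x^*)=O^*$.

\subsection{A one-sided SAA bound}\label{saa}
A small sample may miss rare and expensive scenarios, so it may underestimate the cost of a
solution. We show that it never does so by more than $O^*$.

\begin{theorem}\label{saathm}
Let $\hp$ be the empirical distribution of $N\geq2\lambda^2\ln(3\lambda|X|/\delta)$
independent samples from $\pc$. With probability at least $1-\delta$,
\[
h(\pc;x)\leq h(\hp;x)+O^*\qquad\text{for all }x\in X.
\]
\end{theorem}

\begin{proof}
Let $a:=c^\T x^*$, $T:=\lambda a$, and $\bg(x,y,A):=\min\{g(x,y,A),T\}$. The key inequality
is that, for all $x\in X$, $y\geq0$ and $A\in\A$,
\begin{equation}\label{key}
g(x,\,y+y^*,A)\ \leq\ \bg(x,y,A)+g(x^*,y^*,A).
\end{equation}
Indeed, the left side is at most $g(x,y,A)$, and $g(x^*,y^*,A)\geq0$. The left side is also
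at most $g(x,y^*,A)\leq T+g(x^*,y^*,A)$, because $g(x,A')\leq g(0,A')\leq T+g(x^*,A')$ for
every $A'$ by \ref{p1} and \ref{p2}.

Average \eqref{key} over $A\sim\pc$. Using Lemma~\ref{dual} and
$ry^*+\E{A\sim\pc}{g(x^*,y^*,A)}=O^*-a$, we get
\begin{equation}\label{avg}
h(\pc;x)\ \leq\ h(\pc;x,y+y^*)\ \leq\ c^\T x+ry+\E{A\sim\pc}{\bg(x,y,A)}+O^*-a.
\end{equation}
In particular, taking $y=0$,
\begin{equation}\label{crude}
h(\pc;x)\leq c^\T x+T+O^*.
\end{equation}
If $a=0$, this proves the theorem, so assume $a>0$.

Let $Y:=\{\frac{ja}{2r}: j=1,\ldots,\lceil2\lambda\rceil\}$ if $r>0$, and $Y:=\{\tau\}$ if
$r=0$. Then $|Y|\leq3\lambda$. Since $\bg$ takes values in $[0,\lambda a]$,
Fact~\ref{hoeff} and a union bound show that, with probability at least
$1-3\lambda|X|e^{-N/(2\lambda^2)}\geq1-\delta$,
\begin{equation}\label{conc}
\E{A\sim\pc}{\bg(x,y,A)}\leq\E{A\sim\hp}{\bg(x,y,A)}+\tfrac a2
\qquad\text{for all }(x,y)\in X\times Y.
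\end{equation}
Assume \eqref{conc}, fix $x\in X$, and choose $\hy\in[0,\tau]$ with
$h(\hp;x)=h(\hp;x,\hy)$. If $r\hy\geq T$, then $c^\T x+T\leq h(\hp;x)$, and \eqref{crude}
finishes the proof. Otherwise, some $y\in Y$ satisfies $y\geq\hy$ and
$ry\leq r\hy+\frac a2$. For this $y$ we have $\bg(x,y,A)\leq g(x,\hy,A)$, so \eqref{avg}
and \eqref{conc} give
\[
h(\pc;x)\leq c^\T x+\bigl(r\hy+\tfrac a2\bigr)
+\Bigl(\E{A\sim\hp}{g(x,\hy,A)}+\tfrac a2\Bigr)+O^*-a=h(\hp;x)+O^*.\qedhere
\]
\end{proof}

\subsection{Solving the problem for an empirical distribution}\label{poly}
Now let $\hp$ be the empirical distribution of $N$ given scenarios.

\begin{theorem}\label{polythm}
Given $\eta\in(0,1]$, one can compute in time $\poly(\I,N,\log\frac1\eta)$ a point
$\tx\in X$ and a number $f$ such that
\[
h(\hp;\tx)\ \leq\ f\ \leq\ \kappa\,h(\hp;x)+\eta\qquad\text{for all }x\in\Pc.
\]
\end{theorem}

We cannot evaluate the convex function $(x,y)\mapsto h(\hp;x,y)$. However, at any point we
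can find an affine lower bound on it whose value there, multiplied by $\kappa$, pays for an
integral solution.

\begin{lemma}\label{cut}
Given $u=(x,y)\in\Pc\times\R_+$, one can compute in polynomial time $\tx\in X$,
$\varphi\in\R$ and $d\in\R^{m+1}$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $h(\hp;w)\geq\varphi+d^\T(w-u)$ for all $w\in\Pc\times\R_+$; and
\item $h(\hp;\tx)\leq\kappa\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Round $x$ to $\tx$ using algorithm~\ref{local}. For each $A$ in the support of $\hp$, let
$\bA$ be the output of algorithm~\ref{oracle} on $(\tx,\rho y,A)$. Define
\[
F(x',y'):=c^\T x'+ry'+\E{A\sim\hp}{g(x',\bA)-y'\,\ell(A,\bA)}.
\]
Then $F$ is convex, and $F(w)\leq h(\hp;w)$ for all $w\in\Pc\times\R_+$. So (i) holds with
$\varphi:=F(u)$ and the subgradient
$d:=\bigl(c+\E{A\sim\hp}{d^{x,\bA}},\ r-\E{A\sim\hp}{\ell(A,\bA)}\bigr)$ of $F$ at $u$.

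For (ii), the guarantees of \ref{oracle} and then of \ref{local} give, for every
$A'\in\A$,
\[
g(\tx,A')-\kappa y\,\ell(A,A')\ \leq\ \beta_1\bigl(g(\tx,\bA)-\rho y\,\ell(A,\bA)\bigr)
\ \leq\ \beta_1\rho\bigl(g(x,\bA)-y\,\ell(A,\bA)\bigr).
\]
Taking $A'=A$ shows that the right side is nonnegative, so we may increase $\beta_1\rho$ to
$\kappa$. Maximizing over $A'$ then yields
$g(\tx,\kappa y,A)\leq\kappa\bigl(g(x,\bA)-y\,\ell(A,\bA)\bigr)$. Also
$c^\T\tx\leq\kappa\,c^\T x$. By Lemma~\ref{dual},
$h(\hp;\tx)\leq h(\hp;\tx,\kappa y)\leq\kappa F(x,y)=\kappa\varphi$.
\end{proof}

\medskip\hrule\smallskip
\noindent{\bf Algorithm $\mathsf{Solve}(\hp,\eta)$.}
\begin{enumerate}[label=A\arabic*.,topsep=0.5ex,itemsep=0.25ex]
\item Set $\Qc:=\Pc\times[0,\tau+1]$, \ $L:=2R(\|c\|_1+K)+r+1$, \ and
$\mu:=\eta/(\kappa L)$.
\item Run the ellipsoid method with $n=m+1$, $R'=R+\tau+1$ and $v=\mu^{m+1}(V/m)^m$. Answer
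the point $u_t$ as follows.
\begin{enumerate}[label=\alph*),nosep]
\item If $u_t\notin\Qc$, answer with $d_t\neq0$ such that $d_t^\T(w-u_t)\leq0$ for all
$w\in\Qc$.
\item If $u_t\in\Qc$, obtain $(\tx_t,\varphi_t,d_t)$ from Lemma~\ref{cut}. If $d_t=0$, go
to A3; otherwise answer with $d_t$.
\end{enumerate}
\item Among the rounds with $u_t\in\Qc$, take one with the smallest $\varphi_t$. Return
$\tx:=\tx_t$ and $f:=\kappa\varphi_t$.
\end{enumerate}
\hrule\medskip

\begin{proofof}{Theorem~\ref{polythm}}
The running time follows from Fact~\ref{ell}, and $h(\hp;\tx)\leq f$ follows from
Lemma~\ref{cut}(ii). For the other inequality, fix $x\in\Pc$ and choose $y\in[0,\tau]$ with
$h(\hp;x)=h(\hp;x,y)$. As $\mu\leq1$, the set
\[
W:=\bigl((1-\mu)x+\mu\Pc\bigr)\times[y,y+\mu]
\]
lies in $\Qc\subseteq B(0,R')$. By \ref{p3}, $\Pc$ contains a cube of side $V/m$, so $W$
has volume at least $v$. Every $w=(x',y')\in W$ has $\|x'-x\|\leq2R\mu$ and $y'\geq y$.
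Hence $g(x',y',A)\leq g(x,y,A)+2RK\mu$ by \ref{p5}, and so
$h(\hp;w)\leq h(\hp;x)+\mu L$.

We claim that $d_t^\T(w-u_t)\geq0$ for some $w\in W$ and some round $t$ with $u_t\in\Qc$.
This is clear if the algorithm meets $d_t=0$. Otherwise, by Fact~\ref{ell}, some $w\in W$
violates a cut, and the cuts made in step a) hold on all of $\Qc$. This proves the claim,
and also shows that A3 is well defined. By Lemma~\ref{cut}(i),
\[
f\leq\kappa\varphi_t\leq\kappa\,h(\hp;w)\leq\kappa\,h(\hp;x)+\eta.\qedhere
\]
\end{proofof}

\subsection{Combining the two steps}\label{finish}

\begin{proofof}{Theorem~\ref{main}}
Let $\cmin:=\min\bigl(\{1\}\cup\{c_e:c_e>0\}\bigr)$ and
$k:=\lceil\frac2\ve\ln\frac2\delta\rceil$. Draw independent empirical distributions
$\hp^1,\ldots,\hp^k$, each from
$N:=\lceil2\lambda^2\ln(6k\lambda(R+1)^m/\delta)\rceil$ samples; note that
$|X|\leq(R+1)^m$. Let $(\tx^i,f^i)$ be the output of $\mathsf{Solve}(\hp^i,\ve\cmin)$.
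Choose $j$ minimizing $f^j$, and take $\hx:=\tx^j$ as the first-stage decision. When a
scenario arrives, use algorithm~\ref{recourse} for the recourse. The running time is as
claimed.

With probability at least $1-\delta/2$, the conclusion of Theorem~\ref{saathm} holds for
all of $\hp^1,\ldots,\hp^k$. Next, $h(\hp^i;x^*,y^*)$ is a nonnegative random variable with
mean $O^*$. By Markov's inequality, it exceeds $(1+\ve)O^*$ with probability at most
$1/(1+\ve)\leq e^{-\ve/2}$. So, with probability at least $1-\delta/2$, some $i$ has
$h(\hp^i;x^*)\leq h(\hp^i;x^*,y^*)\leq(1+\ve)O^*$. When both events occur,
Theorem~\ref{polythm} gives
\begin{equation}\label{chain}
h(\pc;\hx)\ \leq\ h(\hp^j;\hx)+O^*\ \leq\ f^j+O^*\ \leq\ f^i+O^*
\ \leq\ (\kappa+1)(1+\ve)O^*+\ve\cmin.
\end{equation}

It remains to absorb the last term. If $c^\T\hx=c^\T x^*=0$, then
$g(\hx,\cdot)=g(0,\cdot)=g(x^*,\cdot)$ by \ref{p1} and \ref{p2}, so $h(\pc;\hx)=O^*$.
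Otherwise, since $\hx$ and $x^*$ are nonnegative integer vectors,
$\cmin\leq\max\{c^\T\hx,c^\T x^*\}\leq h(\pc;\hx)$. Then \eqref{chain} yields
\[
h(\pc;\hx)\leq(\kappa+1)\,\frac{1+\ve}{1-\ve}\,O^*\leq(\kappa+1)(1+3\ve)\,O^*.
\]
Integral recourse multiplies the cost of each scenario by at most $\alpha$, and $O^*$ is at
most the integral optimum. The theorem follows.
\end{proofof}

\begin{remark}[The added $O^*$ is necessary for SAA]
Theorem~\ref{saathm} is the source of the ``$+1$'' in our ratio, so one may ask whether SAA
really loses a factor of $2$ when $\kappa=1$. It does. For an integer $n\geq2$, take
$\Pc=[0,1]$, $c=r=1$, $\A=\{0,1,n^2,n^2+n\}$ and $\ell(A,A')=|A-A'|$. Let
\[
g(x,0)=g(x,n^2)=0,\qquad g(x,1)=\bigl(1+\tfrac1n\bigr)(1-x),\qquad g(x,n^2+n)=n.
\]
Conditions \ref{p1}--\ref{p6} hold with $\lambda=2$ and $\I=O(\log n)$. Let $\pc$ put mass
$\frac1n$ on $n^2$ and the rest on $0$. Taking $y=1+\frac1n$ in Lemma~\ref{dual} gives
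$O^*\leq h(\pc;0)\leq1+\frac1n$. Moving the mass at $n^2$ to $n^2+n$ gives
$h(\pc;1)\geq2$. With probability at least $1-N/n$, all $N$ samples equal $0$, and then
$h(\hp;1)=1+\frac1{n+1}<1+\frac1n\leq h(\hp;0)$. So for $N=\poly(\I,\lambda)$, the exact
SAA optimum is $x=1$ with probability $1-o(1)$, and it costs at least $(2-o(1))O^*$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{CFLP00} R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips.
Strengthening integrality gaps for capacitated network design and covering problems.
In {\em Proc. 11th SODA}, pages 106--115, 2000.

\bibitem{CCP05} M.~Charikar, C.~Chekuri, and M.~P\'al.
Sampling bounds for stochastic optimization.
In {\em Proc. APPROX-RANDOM}, pages 257--269, 2005.

\bibitem{CFS26} G.~Chen, S.~Fattahi, and S.~Shafiee.
Oracle-based distributionally robust optimization under optimal transport ambiguity sets.
arXiv:2608.03075, 2026.

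\bibitem{FJMM07} U.~Feige, K.~Jain, M.~Mahdian, and V.~Mirrokni.
Robust combinatorial optimization with exponential scenarios.
In {\em Proc. 12th IPCO}, pages 439--453, 2007.

\bibitem{Gao20} R.~Gao.
Finite-sample guarantees for Wasserstein distributionally robust optimization: Breaking the
curse of dimensionality. arXiv:2009.04382, 2020.

\bibitem{GK16} R.~Gao and A.~J. Kleywegt.
Distributionally robust stochastic optimization with Wasserstein distance.
arXiv:1604.02199, 2016.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
{\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Hoe63} W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.}, 58(301):13--30, 1963.

\bibitem{LM24} T.~Le and J.~Malick.
Universal generalization guarantees for Wasserstein distributionally robust models.
arXiv:2402.11981, 2024.

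\bibitem{Lin19} A.~Linhares.
{\em Approximation Algorithms for Distributionally Robust Stochastic Optimization}.
PhD thesis, University of Waterloo, 2019.

\bibitem{LS19} A.~Linhares and C.~Swamy.
Approximation algorithms for distributionally robust stochastic optimization with black-box
distributions. In {\em Proc. 51st STOC}, pages 768--779, 2019.
Full version: arXiv:1904.07381.

\bibitem{EK18} P.~Mohajerin Esfahani and D.~Kuhn.
Data-driven distributionally robust optimization using the Wasserstein metric: Performance
guarantees and tractable reformulations. {\em Math. Program.}, 171:115--166, 2018.

\bibitem{NY83} A.~S. Nemirovsky and D.~B. Yudin.
{\em Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{SS06} D.~B. Shmoys and C.~Swamy.
An approximation scheme for stochastic linear programming and its application to stochastic
integer programs. {\em J. ACM}, 53(6):978--1012, 2006.
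\end{thebibliography}

\end{document}
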